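\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\LG}{\mathcal L_{\mathcal G}}
\newcommand{\LT}{\mathcal L_{\mathcal T}}
\newcommand{\LW}{\mathcal L_{\mathcal W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the lift theorem for matroid representations over pastures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

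\begin{abstract}
Baker and Lorscheid attach to each pasture $P$ a second pasture, its GRS-lift, and show that every rescaling class of $P$-representations of a matroid comes from exactly one rescaling class over the lift. Their proof rests on a theorem of Gelfand--Rybnikov--Stone, and through it on Tutte's homotopy theorem. We give a short proof that needs only basis exchange and fundamental graphs. It follows Gerards' approach to regular matroids, with a gluing argument in place of determinants. The same induction proves the lift theorems for ternary matroids and for matroids without large uniform minors.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Overview}
For a matroid $M$ and a pasture $P$, let $\cX_M(P)$ be the set of rescaling classes of $P$-representations of $M$. The \emph{GRS-lift} $\LG P$ is a pasture over $P$ which is generated by the fundamental elements of $P$ and retains only certain relations of length at most three among them; see Section~\ref{sec:GRS}. The purpose of this paper is to give an elementary proof of the main result of \cite{BL}.

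\begin{thmA}[Baker--Lorscheid]\label{thmA}\
\begin{enumerate}
\item For every matroid $M$ and every pasture $P$, the map $\cX_M(\LG P)\to\cX_M(P)$ is a bijection.
\item The functor $\LG$ is a coreflection onto a full subcategory of pastures that contains the foundation of every matroid.
\end{enumerate}
\end{thmA}

These are Theorems 2.9 and C(1) of \cite{BL}. They are deduced there from a presentation of foundations by cross ratios \cite{BLfound,GRS}, which depends on Tutte's homotopy theorem \cite{Tutte}. The recent account by Baker, Jin and Lorscheid \cite{BJL} makes this route self-contained. It proves Tutte's path theorem and homotopy theorem, refines the classification of elementary cycles, and then derives the presentation by induction. We use none of these results. Instead, we prove the following criterion directly.

\begin{thmA}\label{thmB}
Let $\lambda:Q\to P$ be a morphism of pastures that is bijective on fundamental pairs, and let $M$ be a matroid. Assume the following.
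\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} If $M$ has a minor $U_{2,5}$ or $U_{3,5}$, then $uvw=1$ for all fundamental elements $u,v,w$ of $Q$ with $\lambda(uvw)=1$.
\item\label{H2} If $M$ has a minor $F_7$ or $F_7^*$ and $-1=1$ in $P$, then $-1=1$ in $Q$.
\end{enumerate}
Then $\cX_M(Q)\to\cX_M(P)$ is a bijection.
\end{thmA}

Theorem~\ref{thmB} will be proved in Section~\ref{sec:criterion}. Theorem~\ref{thmA} follows in Section~\ref{sec:GRS} by inspecting the definition of $\LG P$.

\subsection*{The method}
The morphism $\lambda$ dictates the cross ratios of a lift, so the task is to find a function on bases with prescribed cross ratios. In a smallest counterexample we delete two elements $e,f$ without losing connectivity, and we glue the lifts of $M\setminus e$ and $M\setminus f$. A shortest path argument shows that the result can only go wrong on a configuration of seven points in the plane. It then remains to assign values to the bases that contain both $e$ and $f$.

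Much of this plan is borrowed. Kahn and Seymour \cite{KS} glue representations of two deletions in their proof of the excluded minor theorem for ternary matroids. The choice of $e,f$ as leaves of a spanning tree, and the shortening of cycles and paths by pivots, come from Gerards' proof of Tutte's theorem on regular matroids \cite{Gerards}. The closest earlier work is that of Pendavingh and van Zwam \cite[Thm.\ 3.5]{PvZ}, who prove a lift theorem for partial fields by Gerards' method and meet the same four exceptional matroids.

These proofs construct a matrix, and its determinants supply the values on all bases. A pasture has no determinants, and the entries of a matrix need not determine a representation. Our substitute consists of a uniqueness statement for partially defined functions (Lemma~\ref{lem:rigid}) and the extension argument of Section~\ref{sec:extend}.

\subsection*{Content overview}
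Section~\ref{sec:background} fixes notation. Section~\ref{sec:cross} translates the lifting problem into one about cross ratios, and Section~\ref{sec:criterion} solves it. In Section~\ref{sec:applications}, we deduce Theorem~\ref{thmA}, the remaining parts of \cite[Thm.\ C]{BL}, the ternary and WLUM lift theorems, and some concrete cases.

\section{Background}\label{sec:background}

\subsection{Pastures and representations}
A \emph{pasture} is an abelian group $P^\times$ with an adjoined zero, together with a $P^\times$-invariant set $N_P$ of unordered triples $a+b+c$. One requires that $a+0+0\in N_P$ exactly when $a=0$, and that there is a unique element $-1$ with $1+(-1)+0\in N_P$. Morphisms preserve $0$, $1$, products and these triples. A pair of units $(a,b)$ is \emph{fundamental} if $a+b-1\in N_P$. We then write $a+b=1$ and call $a$ a \emph{fundamental element}.

Let $M$ be a matroid of rank $r$ on $E$. We write $Jab$ for $J\cup\{a,b\}$, or for the corresponding tuple once $J$ is ordered. A \emph{$P$-function} is an alternating map $\Delta:E^r\to P$ that is nonzero exactly on the ordered bases. It is a \emph{$P$-representation} if
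\[
 \Delta(Jab)\Delta(Jxy)-\Delta(Jax)\Delta(Jby)+\Delta(Jay)\Delta(Jbx)\ \in\ N_P
\]
for all $J,a,b,x,y$. To \emph{rescale} $\Delta$ is to multiply it by a function $B\mapsto\kappa\prod_{i\in B}d(i)$ with $\kappa,d(i)\in P^\times$.

Minors $M/C\setminus D$ are taken with $C$ independent and $D$ coindependent. We identify their bases with the bases of $M$ that contain $C$ and avoid $D$, so that representations restrict to minors. The formula $\Delta^*(I)=\sign(II')\Delta(I')$, where $I'$ is an ordering of $E-I$, gives a bijection $\cX_M(P)\to\cX_{M^*}(P)$ that is natural in $P$; see \cite{BB,BLfound}.

\subsection{Squares and cross ratios}
Let $|J|=r-2$, and let $a,b,x,y\notin J$ be distinct. Symmetric basis exchange gives the following.
\begin{enumerate}[label=(E)]
\item\label{E} It never happens that exactly one of $\{Jab,Jxy\}$, $\{Jax,Jby\}$ and $\{Jay,Jbx\}$ is a pair of bases.
\end{enumerate}
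We call $s=(a,b;x,y)_J$ a \emph{square} if its four \emph{corners} $Jax,Jay,Jbx,Jby$ are bases. It is \emph{degenerate} unless $Jab$ and $Jxy$ are bases as well. By \ref{E}, two bases that differ by two exchanges are opposite corners of some square. The \emph{cross ratio} of a $P$-function $\Delta$ at $s$ is
\[
 [s]_\Delta\ =\ \frac{\Delta(Jax)\,\Delta(Jby)}{\Delta(Jay)\,\Delta(Jbx)},
\]
and it is invariant under rescaling. For nondegenerate $s$, put $\bar s=(a,x;b,y)_J$. Dividing the Pl\"ucker relation by $-\Delta(Jay)\Delta(Jbx)$ shows that $\Delta$ is a representation if and only if
\begin{equation}\label{eq:plucker}
 [s]_\Delta=1\ \text{ for degenerate $s$},\qquad [s]_\Delta+[\bar s]_\Delta=1\ \text{ for nondegenerate $s$}.
\end{equation}

\begin{lemma}\label{lem:span}
Let $\Delta$ be a representation, and let $J,J'$ be independent sets with the same closure. Then $\Delta(J'K)/\Delta(JK)$ is the same for all bases $K$ of $M/J$.
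\end{lemma}

\begin{proof}
Any two bases of a matroid are joined by single exchanges. So it suffices to take $J=Ip$ and $J'=Ip'$, and to compare two bases $Lq$ and $Lq'$ of $M/J$. The claim then says that the degenerate square $(p,p';q,q')_{I\cup L}$ has cross ratio $1$.
\end{proof}

\subsection{Fundamental graphs}
For a basis $B$, the graph $G_B$ on $E$ joins $i\in B$ to $j\notin B$ when $B-i+j$ is a basis. It is connected if and only if $M$ is connected. Its subgraph induced on a set $Z$ is a fundamental graph of the \emph{minor on $Z$}, obtained by contracting $B-Z$ and deleting the other elements outside $Z$; see \cite{Oxley}.

To \emph{pivot} on an edge $uv$ with $u\in B$ is to pass to $B'=B-u+v$. The vertices $u$ and $v$ then trade their other neighbours. For $i\in B-u$ and $j\notin B+v$, property \ref{E} with $J=B-u-i$ says that it never happens that exactly one of the following holds: $ij$ is an edge of $G_B$; $ij$ is an edge of $G_{B'}$; $i,v,u,j$ is a path in $G_B$. Consequently:
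\begin{enumerate}[label=(P)]
\item\label{P} If $p,v,u,q$ are consecutive on an induced path, or on an induced cycle of length at least $6$, then replacing $p,v,u,q$ by $p,q$ gives a path, respectively a cycle, of $G_{B'}$.
\end{enumerate}

\section{Lifts and cross ratios}\label{sec:cross}

\subsection{Cross ratios determine the rescaling class}
Let $X$ be either empty or a coindependent pair $\{e,f\}$, and let $\cB_X$ be the set of bases that contain at most one element of $X$. For $X=\emptyset$, the next lemma goes back to Wenzel \cite{Wenzel}; see also \cite[Thm.\ 7.23]{BLmod}.

\begin{lemma}\label{lem:rigid}
Let $\Phi$ and $\Psi$ be $P$-functions that are defined only on $\cB_X$. They are rescaling equivalent in each of the following cases.
\begin{enumerate}
\item Their cross ratios agree at all squares with corners in $\cB_X$.
\item $X=\{e,f\}$, the matroid $M\setminus X$ is connected, and their cross ratios agree at all squares of $M\setminus e$ and of $M\setminus f$.
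\end{enumerate}
\end{lemma}

\begin{proof}
(1) The quotient $\rho=\Phi/\Psi$ is a function on unordered bases. On each square in $\cB_X$, the two products of $\rho$ over opposite corners are equal. For a basis $B$ disjoint from $X$, give the edge $ij$ of $G_B$, where $i\in B$, the weight $w_B(ij)=\rho(B-i+j)/\rho(B)$. Call a cycle \emph{balanced} if its two perfect matchings have the same product of weights.

Suppose that $C$ is a shortest unbalanced cycle, over all such $B$. It has no chord. It is not a $4$-cycle, because the four edges of a $4$-cycle correspond to the corners of a square. So $C$ has a vertex $v\notin B\cup X$, and a subpath $p,v,u,q$. The basis $B'=B-u+v$ is disjoint from $X$, and \ref{P} gives a shorter cycle $C'$ in $G_{B'}$. The square with corners $B$, $B-p+v$, $B-u+q$, $B'-p+q$ yields
\[
 w_{B'}(pq)\ =\ w_B(pv)\,w_B(uq)/w_B(uv).
\]
For any other edge $ij$ of $C'$, the square with corners $B$, $B-i+j$, $B'$, $B'-i+j$ yields $w_{B'}(ij)=w_B(ij)$. Thus $C'$ is unbalanced, a contradiction.

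Fix a basis $B_0$ disjoint from $X$. As all cycles are balanced, $w_{B_0}(ij)=d(j)/d(i)$ for some $d:E\to P^\times$. After rescaling, $\rho(B)=1$ whenever $|B-B_0|\le1$. If $B\in\cB_X$ and $|B-B_0|\ge2$, remove two elements of $B-B_0$ from $B$ and complete the rest to a basis with elements of $B_0$. This basis is opposite to $B$ in a square. The three corners other than $B$ lie in $\cB_X$ and are closer to $B_0$, so $\rho(B)=1$ by induction.

(2) By (1) for $M\setminus f$ and $M\setminus e$, we may assume that $\rho=1$ on $M\setminus f$ and that $\rho(B)=\kappa\prod_{i\in B}d(i)$ on $M\setminus e$. Since $\rho=1$ on $M\setminus X$, which has a connected fundamental graph, $d$ is constant on $E-X$. Hence $\rho$ is constant on the bases in $\cB_X$ that contain $f$, and rescaling $f$ makes $\rho=1$.
\end{proof}

As a first use of the lemma, we recover a well-known fact.

\begin{cor}\label{cor:fano}
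If $F_7$ is representable over $P$, then $-1=1$ in $P$.
\end{cor}

\begin{proof}
Label $F_7$ by the nonzero $0/1$-vectors in $\Z^3$, and let $e=110$, $f=101$, $z=011$, $x=100$, $y=010$. Only the triple $\{e,f,z\}$ has a determinant other than $0,\pm1$. So $\det$ defines $P$-representations of $F_7\setminus e$ and $F_7\setminus f$. All squares of $F_7$ are degenerate, and $F_7\setminus\{e,f\}$ is connected. By Lemma~\ref{lem:rigid}(2), a $P$-representation of $F_7$ has the same cross ratio as $\det$ at $(e,f;x,y)_z$. The former is $1$ and the latter is $-1$.
\end{proof}

\subsection{The prescribed cross ratios}
Let $\lambda:Q\to P$ be bijective on fundamental pairs, and fix a $P$-representation $\Delta$ of $M$. A \emph{lift of $M$} is a $Q$-representation $\Phi$ such that $\lambda\circ\Phi$ is rescaling equivalent to $\Delta$. Lifts of minors refer to the restrictions of $\Delta$.

\begin{df}
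For a degenerate square $s$, put $\gamma(s)=1$. For a nondegenerate square $s$, let $(\gamma(s),\gamma(\bar s))$ be the fundamental pair of $Q$ above $([s]_\Delta,[\bar s]_\Delta)$. A $Q$-function $\Phi$ is \emph{correct at $s$} if $[s]_\Phi=\gamma(s)$.
\end{df}

This is consistent, since the transpose of a fundamental pair is fundamental.

\begin{lemma}\label{lem:correct}\
\begin{enumerate}
\item A $Q$-function is a lift if and only if it is correct at all squares. Any two lifts are rescaling equivalent.
\item If $s=(a,b;x,y)_J$ is nondegenerate and $\Phi$ is correct at $s$ and $\bar s$, then $\Phi$ restricts to a lift of the minor $(M/J)|\{a,b,x,y\}\simeq U_{2,4}$. Such a $\Phi$ exists.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:plucker} and Lemma~\ref{lem:rigid}(1). In (2), $\Phi$ satisfies the Pl\"ucker relation of the minor. Every cross ratio of the minor is a fixed signed monomial in those at $s$ and $\bar s$, so $\lambda\circ\Phi$ has the same cross ratios there as $\Delta$, and Lemma~\ref{lem:rigid}(1) applies. For existence, choose $\Phi(Jax)$ and $\Phi(Jab)$ last.
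\end{proof}

Squares with the same corners have equal or inverse cross ratios. By (2), their values of $\gamma$ are related in the same way. Hence \emph{correctness at a square depends only on its set of corners}.

We need two of the relations of \cite{GRS}. Consider a triple of squares of one of the forms
\begin{align}
 &(a,b;x,y)_J, && (a,b;y,z)_J, && (a,b;z,x)_J; \label{T1}\\
 &(a,b;x,y)_{Iz}, && (a,b;y,z)_{Ix}, && (a,b;z,x)_{Iy}. \label{T2}
\end{align}
For every $Q$-function or $P$-function, the three cross ratios multiply to $1$, by cancellation. If the three values of $\gamma$ also multiply to $1$, we obtain the following rule.
\begin{enumerate}[label=(R)]
\item\label{R} A function that is correct at two of the three squares is correct at the third.
\end{enumerate}
Each triple lies in a minor with five elements, and \ref{R} is valid whenever this minor has a lift.

\section{The lifting criterion}\label{sec:criterion}

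In this section we prove Theorem~\ref{thmB}. Injectivity is Lemma~\ref{lem:correct}(1). For surjectivity, suppose that $(M,\Delta)$ has no lift and that $|E|$ is minimal. Conditions \ref{H1} and \ref{H2} pass to minors and duals. So every proper minor of $M$ has a lift, and we may replace $M$ by $M^*$.

\subsection{First reductions}
\emph{The matroid $M$ is connected.} Otherwise $M=M_1\oplus M_2$, and by Lemma~\ref{lem:span}, $\Delta$ is a product of representations of $M_1$ and $M_2$. The product of their lifts satisfies \eqref{eq:plucker}, because a square either comes from one summand or is degenerate with cross ratio $1$. This product is a lift of $M$.

\emph{The rank and corank of $M$ are at least $3$.} By duality it suffices to consider the rank. If $r\le1$, there are no squares. Let $r=2$. By Lemma~\ref{lem:span}, we can rescale $\Delta$ so that $\Delta(ij)$ depends only on the parallel classes of $i$ and $j$. A lift of the simplification then gives a lift of $M$. So $M=U_{2,n}$, and $n\ge5$ by Lemma~\ref{lem:correct}. Now \ref{H1} shows that \ref{R} is valid for all triples \eqref{T1}.

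Put $\Phi(23)=1$ and $\Phi(1j)=1$ for $j\ge2$. For $j\ge4$, choose $\Phi(2j)$ so that $\Phi$ is correct at $(1,2;3,j)$. By \ref{R}, $\Phi$ is correct at every $(1,2;i,j)$. For $3\le i<j$, choose $\Phi(ij)$ so that $\Phi$ is correct at $(1,i;2,j)$. By Lemma~\ref{lem:correct}(2), $\Phi$ is correct at all squares that involve $1$ and $2$. Applying \ref{R} with $z=2$ gives all squares that involve $1$, and applying it with $z=1$ gives the rest. So $\Phi$ is a lift, a contradiction.

In particular $|E|\ge6$, so \ref{R} is valid for all triples \eqref{T1} and \eqref{T2}.

\subsection{Two elements to delete}
Some $G_B$ has a vertex of degree at least $3$. Indeed, a path or cycle on at least six vertices contains an induced path $i_1,\dots,i_5$, and pivoting on $i_2i_3$ makes $i_4$ adjacent to $i_1$, $i_2$ and $i_5$.

A spanning tree of $G_B$ that contains three edges at this vertex has at least three leaves. Two of them, $e$ and $f$, lie on the same side of $G_B$. After dualizing if necessary, $e,f\notin B$. Thus $X=\{e,f\}$ is coindependent and $N=M\setminus X$ is connected.

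If $M$ is the non-Fano matroid $F_7^-$, then every pair $X$ has these two properties. In that case we choose $e$ to lie on three $3$-point lines.

\subsection{Gluing}
Take lifts of $M\setminus e$ and $M\setminus f$. By Lemma~\ref{lem:correct}(1), we can rescale one of them so that they agree on $N$. Together they define a $Q$-function $\Phi$ on $\cB_X$.

\begin{lemma}\label{lem:glue}
The function $\Phi$ is correct at every square with corners in $\cB_X$.
\end{lemma}

\begin{proof}
Such a square lies in $M\setminus e$ or $M\setminus f$, or else it can be written as $s=(e,f;x,y)_J$. Applying \ref{R} to $(x,y;e,f)_J$, $(x,y;f,z)_J$ and $(x,y;z,e)_J$ shows:
\begin{equation}\label{eq:third}
 \text{$\Phi$ is correct at $s$ if $Jxz$ and $Jyz$ are bases for some $z\notin X$.}
\end{equation}
Suppose that $\Phi$ is incorrect at $s$. Extend $Jx$ to a basis $Jxz$ of $N$. By \eqref{eq:third}, $Jyz$ is not a basis, so $x$ and $y$ are not parallel in $M/J$. Hence $B=Jxy$ is a basis. Let $W$ be a shortest path from $x$ to $y$ in the connected graph $G_B-X$. Its length is even, and at least $4$ by \eqref{eq:third}. Choose the incorrect square $s$ so that $W$ is as short as possible.

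Suppose that $W$ has length at least $6$. Then it begins $x,q,u,v,p$ with $u,p\in J$. Since $v$ is adjacent to neither $x$ nor $y$, the set $J'=J-u+v$ has the same closure as $J$. So $s'=(e,f;x,y)_{J'}$ is a square, and $\gamma(s')=\gamma(s)$ by Lemma~\ref{lem:span} for $\Delta$. By the same lemma for $M\setminus e$ and $M\setminus f$, the ratio $\Phi(J'K)/\Phi(JK)$ takes the same value at $K=ex,ey,fx,fy$ as at $K=xy$. Thus $[s']_\Phi=[s]_\Phi$, and $\Phi$ is incorrect at $s'$. By \ref{P}, the path for $s'$ is shorter than $W$, a contradiction.

So $W$ is a path $x,a,z,b,y$. The minor $M'$ on these five elements and $X$ contains $s$, and $M'\setminus X$ is connected. If $M'$ had a lift, then Lemma~\ref{lem:rigid}(2) would make $\Phi$ correct at $s$. Therefore $M=M'$. It has rank $3$ and $J=\{z\}$. The sets $\{x,a,z\}$ and $\{y,b,z\}$ are circuits, and since $s$ is a square, neither of the lines they span contains $e$ or $f$.

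We claim that each of the four lines $uv$ with $u\in\{x,a\}$ and $v\in\{y,b\}$ contains $e$ or $f$. Suppose that $uv$ contains neither. Then $(e,f;z,u)_v$ and $(e,f;v,z)_u$ are squares. Each is correct by \eqref{eq:third}, using the third point of the line $zu$, respectively $zv$. By \ref{R} for \eqref{T2}, $\Phi$ is correct at $(e,f;u,v)_z$. It is also correct at $(e,f;x,a)_z$ and $(e,f;y,b)_z$, by \eqref{eq:third}. At most two applications of \ref{R} for \eqref{T1} now show that $\Phi$ is correct at $s$. This proves the claim.

Two of the four lines that meet in a point of $N$ have neither $e$ nor $f$ in common. Hence one of $e,f$ lies on $xy$ and $ab$, and the other on $xb$ and $ay$. If $e,f,z$ are not collinear, then $M\simeq F_7^-$ and $e$ lies on only two $3$-point lines, contrary to its choice. If they are collinear, then $M\simeq F_7$. In this case $-1=1$ in $Q$, by Corollary~\ref{cor:fano} and \ref{H2}. As all squares of $F_7$ are degenerate, the function with value $1$ on all bases is a lift, again a contradiction.
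\end{proof}

\subsection{Extension to all bases}\label{sec:extend}
Let $Jef$ be a basis. Since $N$ is spanning, $J$ extends to a basis $Jxy$ of $N$. An \emph{anchor} of $Jef$ is a square in which $Jef$ is opposite to such a basis. Its other three corners lie in $\cB_X$. Choose one anchor for each basis $Jef$, and define $\Phi(Jef)$ so that $\Phi$ is correct at this anchor.

Let $v\in E-X$, and let $M'$ be $M/v$ or $M\setminus v$. Since $N$ is connected, $v$ is neither a loop nor a coloop of $N$, so $X$ is coindependent in $M'$. By Lemmas~\ref{lem:glue} and~\ref{lem:rigid}(1), $M'$ has a lift that agrees with $\Phi$ on the bases of $M'$ in $\cB_X$. This lift also agrees with $\Phi$ at a basis $Jef$, provided that $\Phi$ is correct at some anchor of $Jef$ that lies in $M'$.

First let $M'=M/v$. Every anchor of a basis $Jef$ with $v\in J$ lies in $M/v$, so $\Phi$ restricts to a lift of $M/v$. Since $r\ge3$, every anchor lies in some $M/v$. Thus $\Phi$ is correct at \emph{all} anchors.

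Next let $M'=M\setminus v$. Since $N\setminus v$ is spanning, every basis $Jef$ of $M\setminus v$ has an anchor in $M\setminus v$. So $\Phi$ restricts to a lift of $M\setminus v$.

Finally, consider any square $(a,b;x,y)_J$. If some $v\in E-X$ is different from $a,b,x,y$, then the square lies in $M/v$ or in $M\setminus v$. Otherwise $|E|=6$, $r=3$, and $J$ is $\{e\}$ or $\{f\}$, so the square lies in $M\setminus f$ or in $M\setminus e$. In all cases $\Phi$ is correct at it. Hence $\Phi$ is a lift of $M$, and this contradiction proves Theorem~\ref{thmB}. \qed

\section{Applications}\label{sec:applications}

All definitions and statements in this section are from \cite{BL}. Apart from Theorem~\ref{thmB}, the proofs are formal. Recall that a pasture given by generators and relations has as its unit group the abelian group generated by $-1$ and the generators, subject to $(-1)^2=1$ and the multiplicative relations. Its null triples with three nonzero terms are the unit multiples of the additive relations.

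\subsection{The GRS-lift}\label{sec:GRS}
The pasture $\LG P$ has one generator $t_a$ for each fundamental element $a$ of $P$, and the relations
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $-1=1$, if this holds in $P$;
\item\label{G2} $t_at_{1/a}=1$;
\item\label{G3} $t_a+t_b=1$, if $a+b=1$;
\item\label{G4} $t_at_bt_c=-1$, if $a+b^{-1}=1$ and $abc=-1$;
\item\label{G5} $t_at_bt_c=1$, if $abc=1$.
\end{enumerate}
The morphism $\lambda_P:\LG P\to P$ sends $t_a$ to $a$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
(1) Every fundamental pair of $\LG P$ arises by scaling one term of a relation \ref{G3} to $-1$. Up to transposition, it is therefore $(t_a,t_b)$ or $(1/t_a,-t_b/t_a)$ for some fundamental pair $(a,b)$. By \ref{G2} and \ref{G4}, the latter equals $(t_{1/a},t_{-b/a})$. So the fundamental pairs of $\LG P$ are exactly the pairs $(t_a,t_b)$ with $a+b=1$, and $\lambda_P$ is bijective on them. Relations \ref{G5} and \ref{G1} give \ref{H1} and \ref{H2}, so Theorem~\ref{thmB} applies.

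(2) Let $\cG$ consist of the pastures $L$ for which $\lambda_L$ is an isomorphism. A section of $\lambda_L$ must send each fundamental element $a$ to $t_a$, and is therefore inverse to $\lambda_L$. So $L\in\cG$ as soon as $\lambda_L$ has a section. For $L=\LG P$, the rule $t_a\mapsto t_{t_a}$ respects \ref{G1}--\ref{G5} and defines a section.

The foundation $F_M$ is the pasture that represents the functor $\cX_M$; see \cite[Cor.\ 7.26]{BLmod}. By (1), the map $\Hom(F_M,\LG F_M)\to\Hom(F_M,F_M)$ is surjective, so $\lambda_{F_M}$ has a section as well.

Finally, a morphism $\alpha:L\to P$ induces $\LG\alpha:t_a\mapsto t_{\alpha(a)}$. If $L\in\cG$, then $\LG\alpha\circ\lambda_L^{-1}$ lifts $\alpha$ along $\lambda_P$. It is the only lift, since $L^\times$ is generated by $-1$ and the fundamental elements, whose images are forced.
\end{proof}

\subsection{Relation to the Pendavingh--van Zwam lift}
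Put $R_P=\Z[P^\times]/\langle N_P\rangle$, and call $P$ a \emph{mock partial field} if $R_P\ne0$. In that case, let $\Pi(P)$ be the partial field given by the image of $P^\times$ in $R_P$. The \emph{Pendavingh--van Zwam lift} of a partial field is given by the group generated by $-1$ and the $t_a$ in the quotient of $\Z[t_a^{\pm1}]$ by \ref{G1}, \ref{G2}, \ref{G3} and \ref{G5}.

\begin{prop}[{\cite[Thm.\ C(2), (3)]{BL}}]
The functor $\Pi$ is a reflection from mock partial fields onto the proper subcategory of partial fields. If $P$ is a partial field, then $\LG P$ is a mock partial field and $\Pi(\LG P)$ is the Pendavingh--van Zwam lift of $P$.
\end{prop}

\begin{proof}
A morphism from a pasture $L$ to a partial field inside a ring $R\neq0$ extends to a ring homomorphism $R_L\to R$. So $R_L\ne0$, and the morphism factors uniquely through $\Pi(L)$. This applies in particular to $L=\LG P$. The mock partial field with generators $y,z$ and relations $y+y=1$, $z+z=1$ is not a partial field, since $y$ and $z$ both map to $1/2$. For the last claim, note that in a ring \ref{G4} follows from \ref{G2} and \ref{G3}, which give $t_b^{-1}=1-t_a$ and $t_c=1-t_a^{-1}$.
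\end{proof}

\subsection{The ternary and WLUM-lifts}
The pasture $\LT P$ has one generator $t_{a,b}$ for each fundamental pair $(a,b)$ of $P$, and the relations
\[
 t_{a,b}+t_{b,a}=1,\qquad t_{a,b}\,t_{1/a,-b/a}=1,\qquad t_{a,b}\,t_{-b/a,1/a}\,t_{1/b,-a/b}=-1.
\]
The pasture $\LW P$ has the further relation $-1=1$ if this holds in $P$. Both map to $P$ by $t_{a,b}\mapsto a$.

\begin{thm}\label{thm:ternary}
If $M$ is ternary, then $\cX_M(\LT P)\to\cX_M(P)$ is a bijection. If $M$ has no minor $U_{2,5}$ or $U_{3,5}$, then $\cX_M(\LW P)\to\cX_M(P)$ is a bijection.
\end{thm}

\begin{proof}
The relations give $(1/t_{a,b},-t_{b,a}/t_{a,b})=(t_{1/a,-b/a},t_{-b/a,1/a})$. As for the GRS-lift, both morphisms are therefore bijective on fundamental pairs. Condition \ref{H1} is vacuous in both cases. Condition \ref{H2} is vacuous in the first case and holds by definition in the second.
\end{proof}

\subsection{Examples}
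Let $\mathbb U$, $\mathbb D$, $\mathbb H$ and $\mathbb G$ be the near-regular, dyadic, hexagonal and golden ratio partial fields, and let $\mathbb S$ be the sign hyperfield. By inspection, there are morphisms
\[
 \mathbb H\to\F_4,\quad \mathbb D\to\F_5,\quad \mathbb D\otimes\mathbb H\to\F_7,\quad \mathbb U\to\F_8,\quad \mathbb U\to\mathbb H\times\mathbb S,\quad \mathbb D\to\mathbb S
\]
that are bijective on fundamental pairs. By Theorem~\ref{thmB}, each induces a bijection of rescaling classes for ternary matroids. The last one does so for all matroids without a minor $U_{2,5}$ or $U_{3,5}$. We close with two cases that need a little more.

\begin{cor}\
\begin{enumerate}
\item For every matroid $M$, there is a bijection $\cX_M(\mathbb G)\to\cX_M(\F_4)\times\cX_M(\F_5)$.
\item Let $q,p_1,p_2$ be prime powers with $3\nmid q$ and $q-2=(p_1-2)(p_2-2)$. For every ternary matroid $M$, there is a bijection $\cX_M(\F_q)\to\cX_M(\F_{p_1})\times\cX_M(\F_{p_2})$.
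\end{enumerate}
\end{cor}

\begin{proof}
Note that $\cX_M=\Hom(F_M,-)$ preserves products.

(1) The pasture $\mathbb G$ has one generator $z$ and the relation $z^2+z=1$. Its fundamental elements are $z^{\pm1}$, $z^{\pm2}$ and $-z^{\pm1}$. For a generator $\alpha$ of $\F_4^\times$, the morphism $\mathbb G\to\F_4\times\F_5$ with $z\mapsto(\alpha,2)$ is bijective on fundamental pairs, and its kernel is generated by $-z^6$. A product of three fundamental elements is $z^{\pm6}$ or $\pm z^k$ with $|k|\le5$, so \ref{H1} holds. Since $-1\ne1$ in $\F_4\times\F_5$, so does \ref{H2}.

(2) The group $S_3$ acts on fundamental pairs through $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(1/b,-a/b)$, and $\LT P$ depends only on this $S_3$-set. A finite $S_3$-set is determined by the numbers of fixed points of the subgroups. For any prime power $p$, the subgroups of orders $1$, $2$ and $3$ fix $p-2$, $(p-2)\bmod2$ and $(p-2)\bmod3$ fundamental pairs of $\F_p$. The whole group fixes one pair if $3\mid p$, and none otherwise. These numbers multiply in products, and $3\nmid q$ excludes $p_1\equiv p_2\equiv0$ and $p_1\equiv p_2\equiv1\pmod3$. So they agree for $\F_q$ and $\F_{p_1}\times\F_{p_2}$, and Theorem~\ref{thm:ternary} applies.
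\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BB} M.~Baker and N.~Bowler. Matroids over partial hyperstructures. \emph{Adv. Math.}, 343:821--863, 2019.

\bibitem{BJL} M.~Baker, T.~Jin, and O.~Lorscheid. A modern perspective on Tutte's homotopy theorem. With an appendix by J.~Kocutar. arXiv:2601.02582, 2026.

\bibitem{BLfound} M.~Baker and O.~Lorscheid. Foundations of matroids I: Matroids without large uniform minors. arXiv:2008.00014, 2020.

\bibitem{BLmod} M.~Baker and O.~Lorscheid. The moduli space of matroids. \emph{Adv. Math.}, 390:107883, 2021. Numbering as in arXiv:1809.03542.

\bibitem{BL} M.~Baker and O.~Lorscheid. Lift theorems for representations of matroids over pastures. \emph{J. Combin. Theory Ser. B}, 170:1--55, 2025. Numbering as in arXiv:2107.00981, July 2021.

\bibitem{GRS} I.~M. Gelfand, G.~L. Rybnikov, and D.~A. Stone. Projective orientations of matroids. \emph{Adv. Math.}, 113:118--150, 1995.

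\bibitem{Gerards} A.~M.~H. Gerards. A short proof of Tutte's characterization of totally unimodular matrices. \emph{Linear Algebra Appl.}, 114/115:207--212, 1989.

\bibitem{KS} J.~Kahn and P.~D. Seymour. On forbidden minors for $GF(3)$. \emph{Proc. Amer. Math. Soc.}, 102:437--440, 1988.

\bibitem{Oxley} J.~Oxley. \emph{Matroid theory}. Second edition, Oxford University Press, 2011.

\bibitem{PvZ} R.~A. Pendavingh and S.~H.~M. van Zwam. Lifts of matroid representations over partial fields. \emph{J. Combin. Theory Ser. B}, 100:36--67, 2010.

\bibitem{Tutte} W.~T. Tutte. A homotopy theorem for matroids, I, II. \emph{Trans. Amer. Math. Soc.}, 88:144--174, 1958.

\bibitem{Wenzel} W.~Wenzel. Projective equivalence of matroids with coefficients. \emph{J. Combin. Theory Ser. A}, 57:15--45, 1991.

\end{thebibliography}

\end{document}
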